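\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\providecommand\ufootnote[1]{{\let\thefootnote\relax\footnote[0]{#1}}}
\newcommand{\cc}{\mathcal C}
\newcommand{\zc}{\mathcal Z}
\newcommand{\bc}{\mathcal B}
\newcommand{\hc}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\rb}{\mathbb R}
\newcommand{\opa}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ke}{Ker}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{A short proof of the global homotopy formula on compact
$q$-concave $CR$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\ufootnote{\hskip-0.6cm {\it A.M.S. Classification}: 32V20.\newline
{\it Key words}: $CR$ manifold, global homotopy formula, resolvent.}

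On a $q$-concave $CR$ manifold, the operator $\opa_b$ has local
homotopy formulas in small and in large degrees. They go back to Henkin
\cite{He} and Airapetjan and Henkin \cite{AiHe}, and Barkatou and
Laurent-Thi\'ebaut \cite{BaLa} obtained them with a gain of half a
derivative. On a compact manifold, a partition of unity turns them into
a global formula with a compact error term. The removal of this term was
studied by Leiterer \cite{Le} and Polyakov \cite{Po}. That it can be
removed while the whole gain of regularity is kept was proved by
Laurent-Thi\'ebaut and Leiterer \cite{LaLe} for small degrees, and by
Br\"onnle, Laurent-Thi\'ebaut and Leiterer \cite{BLL} for large degrees.
Their proof corrects the operators by induction on the degree. It relies
on a regularity lemma for kernels of Fredholm operators, and on index
arguments in the spaces of closed and of exact forms.

This note gives a direct proof of the complete result,
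\cite[Theorem 1.1]{BLL}, for both ranges of degrees together (cf.\
Theorem \ref{main}). If $T$ is the glued operator and $L=dT+Td$, then
the homotopy operator $A$ and the projection $P$ are
$$
A=S+h\Pi,\qquad P=p\Pi .
$$
Here $S$ is $GT$ or $TG$, where $G$ is the mean value of $(L-z)^{-1}$
on a small circle around $0$, and $\Pi=I-LG$ has finite rank (degree $q$
needs a separate formula for $\Pi$). The maps $h$ and $p$ come from an
arbitrary \emph{algebraic} splitting of the complex of smooth forms.
They need no estimate, since they are applied only after $\Pi$. All
identities are checked on smooth forms and extended by continuity at the
very end. Thus there is no induction and no regularity lemma for
kernels. Nor do we have to prove beforehand that $d$ has closed range,
or that any operator preserves the domain of $d$. The only tools are the
Riesz--Schauder theorem and Friedrichs' lemma for the uniform norm,
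which is proved in the Appendix. The Dolbeault isomorphism of \cite{BLL}
follows (cf.\ Corollary \ref{dolb}).

Several ingredients come from earlier work. The gluing, and the placing
of the inverse to the left of $T$ in small degrees and to the right in
large degrees, are taken from \cite{LaLe,BLL}. The idea of splitting off
the generalized kernel of $L$ and making a finite dimensional correction
is found in Polyakov \cite{Po}, Gong and Shi \cite{GoSh} and Yao
\cite[Section 2]{Ya}. Homotopies between the identity and a spectral
projection also occur in other subjects, see for instance \cite{DaRi}.
Gong and Shi start from a formula in a single degree, and need several
successive modifications of the operators to reach the full gain. Yao's
construction is the closest to ours. It works on a scale of spaces that
includes negative orders, and it assumes that the closed elements of the
generalized kernel are exact in positive degrees. Neither is given in
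the present setting. The contribution of this note is the arrangement
described above, in which the generalized kernel and its complement
never have to be examined.

\section{Global homotopy formula}

Let $X$ be a complex manifold of dimension $n$, let $E$ be a holomorphic
vector bundle over $X$, and let $M\subseteq X$ be a compact generic $CR$
submanifold of class $\cc^\infty$ and real codimension $k$. Put $m=n-k$.
On $E$-valued $(n,r)$-forms on $M$, the operator $\opa_b$ is the
exterior derivative $d$, computed in holomorphic frames of $E$. On
continuous forms it is taken in the sense of distributions. We write
$\N=\{0,1,\dots\}$ and use the following notation.
\begin{itemize}
\item[-] $\cc^s_r$, $0\le s\le\infty$, is the space of $E$-valued
$(n,r)$-forms of class $\cc^s$ on $M$ (a H\"older class if $s$ is not an
integer). For $s<\infty$ its norm is $\|\cdot\|_s$.
\item[-] $\zc^s_r=\{f\in\cc^s_r: df=0\}$.
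\item[-] $\bc^{t\to s}_r=\cc^s_r\cap d\cc^t_{r-1}$.
\item[-] $\Dom_r=\{f\in\cc^0_r: df\in\cc^0_{r+1}\}$.
\end{itemize}
These spaces vanish for $r<0$ and $r>m$, and operators from or into them
are then understood to be zero. In particular $T_0$, $T_{m+1}$, $A_0$
and $A_{m+1}$ below are zero.

Fix $0<\alpha<1$ and an integer $q$ with $1\le q\le m$, and set
$$
J=\{0,\dots,q-1\}\cup\{m-q+1,\dots,m\},\qquad J^+=J\cup\{q\}.
$$
Note that $q\in J$ happens exactly when $J=\{0,\dots,m\}$.

As in \cite{BLL}, {\bf condition $H(\alpha,q)$} means that $M$ is
covered by open sets $U$ carrying linear operators $T^U_r$, $r\in J^+$,
from continuous scalar $(n,r)$-forms on $M$ to continuous scalar
$(n,r-1)$-forms on $U$, such that:

(i) $T^U_r$ is continuous from $\cc^l(M)$ to
$\cc^{l+\alpha}(\overline U)$ for every $l\in\N$;

(ii) $f=dT^U_rf+T^U_{r+1}df$ on $U$ whenever $r\in J$ and $f$ is a
continuous scalar $(n,r)$-form with compact support in $U$ and with $df$
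continuous.

\smallskip
By \cite{BaLa}, $q$-concave manifolds satisfy $H(1/2,q)$.

\begin{thm}\label{main}
Assume $H(\alpha,q)$. Then there are finite dimensional spaces
$\hc_r\subseteq\zc^\infty_r$, $r\in J$, with $\hc_0=\zc^\infty_0$,
continuous linear projections $P_r$ of $\cc^0_r$, $r\in J$, with
\begin{equation}\label{proj}
\im P_r=\hc_r,\qquad \bc^{0\to0}_r\subseteq\ke P_r,
\end{equation}
and continuous linear operators $A_r:\cc^0_r\to\cc^0_{r-1}$, $r\in J^+$,
with the following properties.

(i) $A_r$ maps $\cc^l_r$ continuously into $\cc^{l+\alpha}_{r-1}$ for
every $l\in\N\cup\{\infty\}$.

(ii) For $r\in J$ and $f\in\Dom_r$,
\begin{equation}\label{hom}
f-P_rf=dA_rf+A_{r+1}df .
\end{equation}
\end{thm}

The proof will also show that $\hc_r$ can be any prescribed complement
of $d\cc^\infty_{r-1}$ in $\zc^\infty_r$.

We say that a linear map $R:\cc^\infty_r\to\cc^\infty_{r'}$
\emph{gains $\alpha$} if
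$$
\|Rf\|_{l+\alpha}\le C_l\|f\|_l
\qquad\text{for all } l\in\N,\ f\in\cc^\infty_r .
$$
Smooth forms are dense in $\cc^l_r$ for $l\in\N$. So $R$ then has a
unique continuous extension to $\cc^0_r$, again denoted by $R$, and this
extension maps $\cc^l_r$ continuously into $\cc^{l+\alpha}_{r'}$ for all
$l\in\N\cup\{\infty\}$.

We first glue the local formulas.

\begin{lem}\label{glue}
Assume $H(\alpha,q)$. There are maps
$T_r:\cc^\infty_r\to\cc^\infty_{r-1}$, $r\in J^+$, and
$K_r:\cc^\infty_r\to\cc^\infty_r$, $r\in J$, which gain $\alpha$ and
satisfy
\begin{equation}\label{param}
dT_r+T_{r+1}d=I+K_r\qquad\text{on }\cc^\infty_r,\quad r\in J .
\end{equation}
\end{lem}

\begin{proof}
The two properties in $H(\alpha,q)$ persist when $U$ is shrunk. Hence we
can cover $M$ by finitely many such sets $U_j$, each relatively compact
in the domain of a holomorphic frame of $E$. Let $T^j_r$ be $T_r^{U_j}$,
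acting componentwise in this frame on forms with compact support in
$U_j$. Choose smooth functions $\chi_j$ with compact support in $U_j$
and $\sum\chi_j^2=1$, and put
$$
T_rf=\sum_j\chi_jT^j_r(\chi_jf),\qquad
K_rf=\sum_j\Big(d\chi_j\wedge T^j_r(\chi_jf)
-\chi_jT^j_{r+1}(d\chi_j\wedge f)\Big).
$$
These maps gain $\alpha$ by property (i). The Leibniz rule gives
$$
dT_rf+T_{r+1}df
=K_rf+\sum_j\chi_j\big(dT^j_r+T^j_{r+1}d\big)(\chi_jf),
$$
and the last sum equals $f$ by property (ii).
\end{proof}

Next we replace the compact error by one of finite rank. We use the
Riesz--Schauder theorem in the following form (see
\cite[Chapter III, \S6, in particular Theorem 6.26]{Ka}). Let $K$ be a
compact operator on a complex Banach space and let $L=I+K$. Then:
\begin{itemize}
\item[(a)] if $z\ne1$ and $L-z$ is injective, then $L-z$ has a bounded
inverse;
\item[(b)] for all small $\eps>0$, the operator $L-z$ is invertible for
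$|z|=\eps$, and $\frac1{2\pi i}\int_{|z|=\eps}(z-L)^{-1}dz$ has finite
rank.
\end{itemize}

\begin{lem}\label{finite}
Assume $H(\alpha,q)$. For $r\in J^+$ there are maps
$S_r:\cc^\infty_r\to\cc^\infty_{r-1}$ which gain $\alpha$, and linear
maps $\Pi_r:\cc^\infty_r\to\cc^\infty_r$ of finite rank which are
bounded for $\|\cdot\|_0$, such that for $r\in J$, on $\cc^\infty_r$,
\begin{align}
dS_r+S_{r+1}d&=I-\Pi_r,\label{S}\\
\Pi_{r+1}d&=d\Pi_r.\label{chain}
\end{align}
\end{lem}

\begin{proof}
For $r\in J$ put $L_r=I+K_r$. Let $s=l$ or $s=l+\alpha$, with $l\in\N$.
The inclusion $\cc_r^{l+\alpha}\subseteq\cc_r^l$ is compact by Ascoli's
theorem, so $K_r$ is compact on $\cc^s_r$. Choose one $\eps<1$ for which
(b) holds on all the spaces $\cc^0_r$, $r\in J$. For $|z|=\eps$ the
operator $L_r-z$ is injective on $\cc^0_r$, hence invertible on every
$\cc^s_r$ by (a). Therefore
$$
G_r=\frac1{2\pi i}\int_{|z|=\eps}(L_r-z)^{-1}\,\frac{dz}z
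$$
converges in the operator norm of every $\cc^s_r$. In particular
$(L_r-z)^{-1}$ and $G_r$ preserve $\cc^\infty_r$. Since
$L_r(L_r-z)^{-1}=I+z(L_r-z)^{-1}$, we have
$$
\Pi_r:=I-L_rG_r=I-G_rL_r=\frac1{2\pi i}\int_{|z|=\eps}(z-L_r)^{-1}dz .
$$
This operator preserves $\cc^\infty_r$, is bounded for $\|\cdot\|_0$,
and has finite rank by (b).

If $r$ and $r+1$ both lie in $J$, then $dL_r=dT_{r+1}d=L_{r+1}d$ on
smooth forms, by \eqref{param}. Hence
$d(L_r-z)^{-1}=(L_{r+1}-z)^{-1}d$ on smooth forms. As the integral
defining $G_r$ converges in $\cc^1$, it follows that
\begin{equation}\label{comm}
dG_r=G_{r+1}d\qquad\text{on }\cc^\infty_r .
\end{equation}
For $r\in J^+$ define
$$
S_r=\begin{cases}
G_{r-1}T_r&\text{if } r\le q \text{ and } q\notin J,\\
T_rG_r&\text{otherwise.}
\end{cases}
$$
These maps gain $\alpha$. Let $r\in J$. By \eqref{param} and
\eqref{comm}, the operator $dS_r+S_{r+1}d$ equals $G_rL_r$ if $r<q$ and
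$q\notin J$, and it equals $L_rG_r$ otherwise. This proves \eqref{S}.

Applying $d$ to \eqref{S}, we get
\begin{equation}\label{dPi}
d\Pi_r=(I-dS_{r+1})d,\qquad r\in J .
\end{equation}
If $r+1\in J$, the right-hand side is $\Pi_{r+1}d$, by \eqref{S} in
degree $r+1$. For $r=m$, \eqref{chain} is trivial. There remains the
case $r+1=q\notin J$, in which $\Pi_q$ has still to be defined. Fix
$L^2$ scalar products given by smooth metrics, and let $d^*$ be the
formal adjoint of $d$. Let $(e_j)$ be an orthonormal basis of the finite
dimensional space $d\Pi_{q-1}(\cc^\infty_{q-1})\subseteq\cc^\infty_q$,
and set
$$
\Pi_qf=\sum_j(f-dS_qf,e_j)\,e_j
=\sum_j\big((f,e_j)-(S_qf,d^*e_j)\big)\,e_j .
$$
The first expression and \eqref{dPi} give $\Pi_qd=d\Pi_{q-1}$. The
second shows that $\Pi_q$ is bounded for $\|\cdot\|_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $0\le r\le m$ choose algebraic complements $\hc_r$ and $W_r$ with
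$$
\zc^\infty_r=d\cc^\infty_{r-1}\oplus\hc_r,\qquad
\cc^\infty_r=d\cc^\infty_{r-1}\oplus\hc_r\oplus W_r .
$$
Then $\hc_0=\zc^\infty_0$, and $d:W_{r-1}\to d\cc^\infty_{r-1}$ is
bijective. Let $h:\cc^\infty_r\to\cc^\infty_{r-1}$ be the inverse of
this bijection on $d\cc^\infty_{r-1}$, and zero on $\hc_r\oplus W_r$.
Let $p$ be the projection of $\cc^\infty_r$ onto $\hc_r$ along the other
two summands. On each of the three summands we have
\begin{equation}\label{split}
dh+hd=I-p .
\end{equation}
Define, on smooth forms,
$$
A_r=S_r+h\Pi_r\quad(r\in J^+),\qquad P_r=p\Pi_r\quad(r\in J).
$$
On the finite dimensional space $\Pi_r(\cc^\infty_r)$, the linear maps
$h$ and $p$ are bounded for any choice of norms. Thus
$$
\|h\Pi_rf\|_s+\|p\Pi_rf\|_s\le C_s\|\Pi_rf\|_0\le C'_s\|f\|_0
\qquad\text{for all } s<\infty .
$$
So $A_r$ and $P_r$ gain $\alpha$. They extend continuously to $\cc^0_r$,
and (i) holds.

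Let $r\in J$. By \eqref{S}, \eqref{chain} and \eqref{split}, on
$\cc^\infty_r$,
\begin{equation}\label{smooth}
dA_r+A_{r+1}d=I-\Pi_r+(dh+hd)\Pi_r=I-P_r .
\end{equation}
If $f\in\zc^\infty_r$, then $\Pi_rf=f-dS_rf$, and so $P_rf=pf$. Hence
$P_r$ vanishes on $d\cc^\infty_{r-1}$ and is the identity on $\hc_r$. It
follows that $\hc_r=p\Pi_r(\cc^\infty_r)$ is finite dimensional, hence
closed in $\cc^0_r$, and that the extension of $P_r$ is a projection of
$\cc^0_r$ onto $\hc_r$.

Finally let $f\in\Dom_r$. By Lemma \ref{fried} there are smooth forms
$f_\nu$ with $f_\nu\to f$ and $df_\nu\to df$ uniformly. Applying
\eqref{smooth} to $f_\nu$ and passing to the limit in the sense of
distributions, we obtain \eqref{hom}. The same lemma, in degree $r-1$,
shows that every element of $\bc^{0\to0}_r=d\Dom_{r-1}$ is a uniform
limit of elements of $d\cc^\infty_{r-1}$. So $P_r$ vanishes on
$\bc^{0\to0}_r$, which completes the proof of \eqref{proj}.
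\end{proof}

As in \cite{BLL}, the theorem yields the regularity of $\opa_b$ and a
Dolbeault isomorphism.

\begin{cor}\label{dolb}
Assume $H(\alpha,q)$, and let $r\in J^+$, $r\ge1$, and
$l\in\N\cup\{\infty\}$. Then $\bc^{0\to l}_r=\bc^{l+\alpha\to l}_r$,
this space is closed in $\cc^l_r$, and the natural map
$$
\zc^\infty_r/d\cc^\infty_{r-1}\longrightarrow\zc^l_r/\bc^{0\to l}_r
$$
is injective. If $r\in J$, then
$\zc^l_r=\bc^{l+\alpha\to l}_r\oplus\hc_r$, and this map is an
isomorphism of finite dimensional spaces.
\end{cor}

\begin{proof}
Let $f=du$ with $u\in\Dom_{r-1}$. Then $f=dA_rf$. For $r\in J$ this
follows from \eqref{proj} and \eqref{hom}; for $r=q$, apply $d$ to
formula \eqref{hom} for $u$. Thus
$\bc^{0\to l}_r=\{f\in\cc^l_r:f=dA_rf\}$. By Theorem \ref{main}~(i),
this space is closed and equal to $\bc^{l+\alpha\to l}_r$. The case
$l=\infty$ of this equality gives the injectivity. If $r\in J$, every
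$f\in\zc^l_r$ equals $dA_rf+P_rf$, and the sum is direct by
\eqref{proj}.
\end{proof}

\section{Appendix}

The following is Friedrichs' lemma \cite{Fr} for the uniform norm. A
version for all $\cc^l$-norms, due to Br\"onnle, is in the appendix of
\cite{BLL}. We need only $l=0$, and give the classical commutator
argument. Condition $H(\alpha,q)$ is not used.

\begin{lem}\label{fried}
Let $0\le r\le m$ and $u\in\Dom_r$. There are forms
$u_\eps\in\cc^\infty_r$ such that $u_\eps\to u$ and $du_\eps\to du$
uniformly as $\eps\to0$.
\end{lem}

\begin{proof}
Multiplication by smooth functions preserves $\Dom_r$. By a partition of
unity we may therefore assume that $u$ has compact support in a chart
over which the bundles are trivial. Then $u$ is a vector valued function
on $\rb^N$, $N=\dim_\rb M$, and near its support $d=D+a_0$, where
$D=\sum_{j=1}^Na_j\partial_j$ and $a_0,\dots,a_N$ are smooth matrix
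functions with compact support. By hypothesis $Du$ is continuous.

Let $\varphi$ be a smooth function with support in the unit ball and
integral $1$. Put $\varphi_\eps(x)=\eps^{-N}\varphi(x/\eps)$ and
$u_\eps=\varphi_\eps*u$. Then $u_\eps\to u$, $a_0u_\eps\to a_0u$ and
$\varphi_\eps*Du\to Du$ uniformly. It remains to estimate
$Du_\eps-\varphi_\eps*Du$. By the definition of distributional
derivatives,
$$
(Du_\eps-\varphi_\eps*Du)(x)=\int\kappa_\eps(x,y)\,u(y)\,dy,
$$
where
$$
\kappa_\eps(x,y)=\sum_{j=1}^N\frac{\partial}{\partial y_j}
\Big(\varphi_\eps(x-y)\big(a_j(y)-a_j(x)\big)\Big).
$$
This kernel vanishes for $|x-y|>\eps$, and
$|\kappa_\eps|\le C\eps^{-N}$ because the $a_j$ are Lipschitz. It is a
sum of $y$-derivatives of compactly supported functions, so
$\int\kappa_\eps(x,y)\,dy=0$. We may thus replace $u(y)$ by $u(y)-u(x)$
in the integral, which gives
$$
\|Du_\eps-\varphi_\eps*Du\|_0\le C'\sup_{|x-y|\le\eps}|u(y)-u(x)| .
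$$
The right-hand side tends to $0$, since $u$ is uniformly continuous.
\end{proof}

\end{document}
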